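# A short proof of the hitting-time theorem for perfect matchings in product graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diskin and Geisler proved that in the random graph process on a Cartesian product of many connected regular graphs of bounded order, with an even number of vertices, connectivity and a perfect matching typically appear exactly when the last isolated vertex disappears. We give a short proof whose only external ingredients are Tutte's theorem and Hoeffding's inequality. Instead of counting the possible obstructions to a perfect matching, we repair one fixed perfect matching of the product.

## 1. Introduction

Fix $M\ge2$. Let $G=H_1\square\cdots\square H_t$, where each $H_i$ is a connected $d_i$-regular graph with $2\le |H_i|\le M$ vertices. Let $n$ be the order of $G$ and $d=\sum d_i$ its degree. Since $t\le d\le Mt$,
$$2^{d/M}\le n\le M^d. \tag{1}$$
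"Whp" means with probability tending to $1$ as $t\to\infty$. Implicit constants depend only on $M$, and distances are measured in $G$. Outside the appendix, $t$ is assumed large.

The random graph process adds the edges of $G$ one at a time in uniformly random order. Let $\tau_1,\tau_2,\tau_3$ be the first times at which the graph has no isolated vertex, is connected, and has a perfect matching, respectively.

**Theorem 1** (Diskin and Geisler [4, Theorem 2]). *If $n$ is even, then whp $\tau_1=\tau_2=\tau_3$.*

### Previous work

Bollobás [1] proved Theorem 1 for the hypercube. For connectivity alone, Diskin and Krivelevich [6] gave a short proof for the hypercube, and Diskin and Geisler [5] treated regular graphs with suitable edge expansion. Cao, Lu and Zhao [2] study matchings in percolated vertex-transitive graphs when $(1-p)^d\le n^{-C}$ for a large constant $C$, a range that lies beyond the hitting time.

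To my knowledge, the only previous proof of Theorem 1 is the one in [4]. It uses two edge-isoperimetric inequalities, tree counting, sprinkling, the Tutte–Berge formula and the Gallai–Edmonds decomposition. It also develops two enumeration lemmas, for sets with small boundary and for partitions with few internal edges. These feed union bounds over several ranges of obstructions, with separate arguments for bipartite and non-bipartite products.

### What is new

The contribution is the proof. It needs no isoperimetric inequality beyond edge-connectivity, no sprinkling, no Gallai–Edmonds theory and no distinction between bipartite and non-bipartite products. It has one probabilistic lemma, whose union bounds run only over configurations of bounded size.

It also gives a stronger statement. Let $G_p$ be the spanning subgraph in which each edge of $G$ is present, or *open*, independently with probability $p$.

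**Theorem 2.** *There is $\gamma=\gamma(M)>0$ such that if $n(1-p)^d\le e^{\gamma d}$, then whp the following hold.*

1. *The isolated vertices of $G_p$ are at pairwise distance at least three.*
2. *Every graph $G'$ with $G_p\subseteq G'\subseteq G$ and no isolated vertex is connected and, if $n$ is even, has a perfect matching.*

Thus $G_p$ may have exponentially many isolated vertices, and an adversary may choose the edges that cover them.

The idea is to fix a perfect matching of $G$ and call its edges *dominoes*. Two parallel dominoes can be matched to each other if both edges between them are open. An open domino can also be matched by itself. So we need to pair up only the closed dominoes, while open ones remain available as partners. With this slack, a degree count suffices. The few places where the counts are atypical are first covered by patches of at most twelve vertices.

Some ingredients have precedents. Condon, Espuny Díaz, Girão, Kühn and Osthus [3], working on Hamilton cycles in the hypercube, use edges that are present in several parallel layers, together with local absorption. The adversarial form of Theorem 2 parallels one of their results. McDiarmid, Scott and Withers [9] analyse components of the percolated hypercube by connecting the vertices of typical degree, and Section 4 is in that spirit. The two lemmas of Section 2 are known, and we include their proofs.

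### Deduction of Theorem 1

Give the edges independent uniform labels in $[0,1]$, add them in increasing order, and let $G_p$ consist of those with label at most $p$. Define $p_-$ by $n(1-p_-)^d=\omega$, where $\omega\to\infty$ and $\omega\le d^{1/100}$.

Label the vertices of each $H_i$ by distinct residues modulo $M$. The sum of the coordinates is a proper $M$-colouring of $G$, so $G$ has an independent set of size at least $n/M$. Its vertices are isolated in $G_{p_-}$ independently, each with probability $\omega/n$. Hence $G_{p_-}$ has an isolated vertex with probability at least $1-e^{-\omega/M}=1-o(1)$.

In that case the graph at time $\tau_1$ contains $G_{p_-}$, so Theorem 2 gives $\tau_2,\tau_3\le\tau_1$ whp. The reverse inequalities always hold. ∎

The structural statement [4, Theorem 3] follows too. By Markov's inequality, whp $G_{p_-}$ has at most $d$ isolated vertices and $G_{p_+}$ has none, where $n(1-p_+)^d=1/\omega$. Adding one edge at each isolated vertex of $G_{p_-}$ gives a connected graph in which these vertices are leaves, so the other vertices form one component of $G_{p_-}$. The remaining assertions are contained in Theorem 2.

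## 2. Two deterministic lemmas

Tutte's theorem [10] says that a graph has a perfect matching if and only if deleting any vertex set $U$ leaves at most $|U|$ components of odd order. Our first lemma is a variant of the usual deduction of Petersen's theorem from it.

**Lemma 3.** *Let $\Gamma$ be a graph, $R\subseteq V(\Gamma)$ and $D>0$. Suppose that every vertex has at most $D$ neighbours in $R$, and that at least $D$ edges leave every subset of $R$ of odd size. Then $\Gamma$ has a matching covering $R$.*

*Proof.* Add a vertex outside $R$ if necessary to make the order even, and turn the complement of $R$ into a clique. Delete any set $U$ from the new graph. At most one remaining component meets the clique. Every other odd component lies in $R$ and sends at least $D$ edges to $U$, while $U$ receives at most $D|U|$ edges from $R$.

So there are at most $|U|+1$ odd components. Their number has the parity of $|U|$, so it is at most $|U|$. Tutte's theorem gives a perfect matching, and those of its edges that meet $R$ belong to $\Gamma$. ∎

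Write $\lambda$ for edge-connectivity. The next bound is due to Xu and Yang [11]; see also [8].

**Lemma 4.** *Let $X,Y$ be connected regular graphs with at least two vertices each, and let $D$ be the degree of $X\square Y$. Then*
$$\lambda(X\square Y)\ge\min\{\lambda(X)|Y|,\ \lambda(Y)|X|,\ D\}.$$

*Proof.* Call the copies of $X$ *rows*, the copies of $Y$ *columns*, and both *lines*. Consider a partition of the vertices into two nonempty sides. If it splits every row, it cuts at least $\lambda(X)|Y|$ edges, and similarly for columns.

Otherwise some row and some column are unsplit. They intersect, so they lie on the same side. Let $T$ be the other side. Every line meets this row or this column, so every line that meets $T$ is split.

Fix $v\in T$. For each neighbour $w\notin T$ of $v$, take the edge $vw$. For each neighbour $w\in T$, take a cut edge in the line through $w$ that avoids $v$. These lines are distinct and avoid $v$, so we obtain $D$ distinct cut edges. ∎

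**Dominoes.** Fix $k=k(M)$ with $2^k\ge2kM$ and $k\ge1$. If $n$ is even, renumber the factors so that $|H_1|$ is even. The graph $H=H_1\square\cdots\square H_{2k}$ has degree $D\le2kM$ and is a product of two graphs of order at least $2^k$. By Lemma 4 it is $D$-edge-connected. As its order is even, Lemma 3 with $R=V(H)$ gives it a perfect matching. (This use of edge-connectivity follows [4].)

Copy this matching for every value of the remaining $t-2k$ coordinates. The result is a perfect matching of $G$, whose edges we call *dominoes*. We use the same word for the pair of ends of such an edge.

## 3. The probabilistic lemma

Put $\varepsilon=(3M)^{-7}/4$ and $\gamma=\varepsilon^2/2$, and assume $n(1-p)^d\le e^{\gamma d}$. By (1),
$$1-p\le e^\gamma2^{-1/M}\le e^{-1/(2M)}\le1-\frac1{3M},$$
so $p^7\ge4\varepsilon$.

An *element* is a vertex or an edge of $G$. An edge and its ends are three different elements, and sets of elements are *disjoint* if they share no element. For a nonempty set $Q$ of elements, let $V(Q)$ consist of the vertices in $Q$ and the ends of the edges in $Q$.

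Suppose that all vertices of $V(Q)$ have the same value $a$ in some coordinate $j>2k$, and let $b$ be a neighbour of $a$ in $H_j$. The map $m$ that changes coordinate $j$ from $a$ to $b$ is a *move* of $Q$. Moves take edges to edges and dominoes to dominoes. There are at most $d$ moves of $Q$. If $V(Q)$ has bounded size and diameter, then only $O(1)$ coordinates vary on it, so there are $d-O(1)$ moves.

A move $m$ assigns an edge $z^m$ of $G$ to each element $z\in Q$:
$$v^m=v\,m(v)\quad\text{for a vertex }v,\qquad (uv)^m=m(u)\,m(v)\quad\text{for an edge }uv.$$
Write $Q^m=\{z^m:z\in Q\}$. The set $V(Q)$ and its images under the different moves are pairwise disjoint. This gives the following fact.

> $(*)$ The edges $z^m$, for $z\in Q$ and $m$ a move of $Q$, are all distinct. Such an edge is incident with a vertex $v\in V(Q)$ only if $z=v$.

A *pattern* is a nonempty set $Q$ of at most seven elements such that $V(Q)$ has diameter at most five. Let $N(Q)$ be the number of moves $m$ of $Q$ for which all edges of $Q^m$ are open. Call $Q$ *typical* if
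$$\bigl|N(Q)-p^{|Q|}d\bigr|\le\varepsilon d.$$
In particular, a typical pattern has $N(Q)\ge3\varepsilon d$.

A vertex is *low* if its degree in $G_p$ is at most $\sqrt d$. An element is *near* a vertex $v$ if it, or one of its ends, is within distance $12$ of $v$. A pattern is near $v$ if one of its elements is.

**Lemma 5.** *Whp there is a set $Z$ of elements with the following properties.*

- **(Z1)** *Every pattern disjoint from $Z$ is typical.*
- **(Z2)** *Only $O(1)$ elements of $Z$ are near any one vertex.*
- **(Z3)** *Every low vertex $v$ belongs to $Z$, and no other element of $Z$ is near $v$.*

*Proof.* We use Hoeffding's inequality [7]: a binomial variable with at most $d$ trials deviates from its mean by at least $x$ with probability at most $2e^{-2x^2/d}$.

Let $L=\lceil2\varepsilon^{-2}\ln M\rceil$. Fix a vertex $v$ and pairwise disjoint patterns $Q_1,\dots,Q_\ell$ near $v$, where $\ell\le L$. The set $\{v\}\cup Q_1\cup\dots\cup Q_\ell$ has $d-O(1)$ moves. Let $N_i$ count those moves $m$ for which all of $Q_i^m$ is open.

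By $(*)$, the $N_i$ are independent binomial variables with $d-O(1)$ trials and success probabilities $p^{|Q_i|}$. Also $N(Q_i)=N_i+O(1)$. So if $Q_i$ is atypical, then $|N_i-\mathbb EN_i|\ge0.9\varepsilon d$, an event of probability at most $e^{-\varepsilon^2d}$.

There are $d^{O(1)}$ patterns near each vertex. We deduce that the following two statements hold whp.

**(a)** *No vertex has $L$ pairwise disjoint atypical patterns near it.*

Indeed, by (1) the failure probability is at most $n\,d^{O(1)}e^{-L\varepsilon^2d}\le d^{O(1)}M^{-d}$.

**(b)** *If $v$ is low, then every atypical pattern near $v$ has $v$ as an element.*

To see this, put $r=\lfloor\sqrt d\rfloor$. By (1),
$$\mathbb P(v\text{ is low})\le\binom dr(1-p)^{d-r}\le d^r\Bigl(\frac{e^{\gamma d}}n\Bigr)^{1-r/d}\le\frac{(Md)^re^{\gamma d}}n.$$
Take $\ell=1$ above. If $v\notin Q_1$, then $(*)$ shows that $N_1$ is independent of the edges at $v$. So (b) fails with probability at most $d^{O(1)}(Md)^re^{(\gamma-\varepsilon^2)d}=o(1)$.

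Assume (a) and (b). If $v$ is low, the pattern $\{v\}$ is atypical, because $N(\{v\})\le\sqrt d$. Extend the family of these singletons to a maximal family of pairwise disjoint atypical patterns, and let $Z$ be its union. Maximality gives (Z1). Statement (a) gives (Z2), with the bound $7L$. Statement (b) gives (Z3), since the other members of the family are disjoint from $\{v\}$. ∎

Part 1 of Theorem 2 follows from (Z3). The rest of the proof is deterministic. Fix $G_p$ and $Z$ as in Lemma 5, and a graph $G'$ with $G_p\subseteq G'\subseteq G$ and no isolated vertex.

## 4. Connectivity

Every vertex $v$ has a $G'$-neighbour $f(v)\notin Z$. This follows from (Z3) if $v$ is low, and from (Z2) otherwise. If $uv$ is an edge of $G$, then $f(u)$ and $f(v)$ are within distance three. Since $G$ is connected, it suffices to join any two distinct vertices $a,b\notin Z$ at distance at most three by an open path.

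For an $a$–$b$ path $P$ in $G$, put $Q_P=\{a,b\}\cup E(P)$. For each move $m$ of $Q_P$, the edges of $Q_P^m$ form an $a$–$b$ path two edges longer than $P$.

Starting from a shortest path, we thus obtain $d-O(1)$ edge-disjoint $a$–$b$ paths of length at most five. By (Z2), one of them, say $P'$, has no edge in $Z$. The pattern $Q_{P'}$ is then typical by (Z1), so some $Q_{P'}^m$ is an open $a$–$b$ path. ∎

## 5. The perfect matching

Assume that $n$ is even. Call a domino $uv$ *exceptional* if one of the elements $u,v,uv$ belongs to $Z$.

### Step 1: covering the exceptional dominoes

A *patch* is a vertex set of diameter at most six that has a perfect matching in $G'$ and is a union of at most six dominoes, at least one of them exceptional. Take a maximal family of pairwise disjoint patches, and let $W$ be its union.

A patch that comes within distance six of a vertex $x$ contains an element of $Z$ near $x$, as a vertex or as a domino. Disjoint patches contain different such elements. So (Z2) and (Z3) give:

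> **(W)** Only $O(1)$ vertices of $W$ lie within distance six of any vertex $x$. If $x$ is low and $x\notin W$, there are none.

**Claim.** *Every exceptional domino lies in $W$.*

*Proof.* Suppose that the exceptional domino $uv$ does not. Since $W$ is a union of dominoes, $u,v\notin W$. For $x\in\{u,v\}$, call an edge $xy$ of $G'$ *usable* if

- $xy\notin Z$, and
- either $y\in\{u,v\}$, or $y$ lies in a non-exceptional domino outside $W$.

If $x$ is not low, it has at least $\sqrt d-O(1)$ usable edges, by (Z2) and (W). If $x$ is low, all its edges in $G'$ are usable, by (Z3) and (W), and it has at least one.

By (Z3), $u$ and $v$ are not both low, so assume that $v$ is not. Choose a usable edge $uu'$. If $u'\ne v$, also choose a usable edge $vv'$ with $v'\notin\{u,u'\}$. The chosen edges form a matching $F$ covering $u$ and $v$.

Let $U$ be the union of the at most three dominoes that meet $V(F)$. It avoids $W$, and it is connected in $G$, so it has diameter at most five. The set
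$$Q=F\cup\bigl(U\setminus V(F)\bigr)$$
is a pattern with $V(Q)=U$. Its edges are usable and its vertices lie in non-exceptional dominoes, so it is disjoint from $Z$.

By (Z1), $Q^m$ is open for at least $3\varepsilon d$ moves $m$. The sets $m(U)$ are pairwise disjoint and lie within distance six of $u$. By (W), we can therefore choose such a move with $m(U)\cap W=\varnothing$.

Now $F\cup Q^m$ is a perfect matching of $U\cup m(U)$ in $G'$. It consists of $F$, the copy of $F$ in $m(U)$, and the edges joining each remaining vertex of $U$ to its image. The picture shows the case $|U|=6$, with dominoes dotted and matching edges solid.

```
   U:    o ..... u'----- u ..... v ----- v'..... o
         |                                       |
 m(U):   o ..... o ----- o ..... o ----- o ..... o
```

Thus $U\cup m(U)$ is a patch disjoint from $W$, contradicting maximality. ∎

### Step 2: pairing the remaining dominoes

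Define a graph $\Gamma$ whose vertices are the dominoes outside $W$. Join two of them, $uv$ and $m(u)m(v)$, when $m$ is a move of $\{u,v\}$ and both $u^m$ and $v^m$ are open. This relation is symmetric, since moves can be reversed. Let $R$ be the set of dominoes in $\Gamma$ that are not open edges, and put
$$D=(p^2-2\varepsilon)d>0.$$

Let $uv$ be a vertex of $\Gamma$. By the Claim and (Z1), the two-element pattern $\{u,v\}$ and the three-element pattern $\{u,v,uv\}$ are typical. By (W), the degree of $uv$ in $\Gamma$ is at least
$$N(\{u,v\})-O(1)\ge(p^2-\varepsilon)d-O(1)>D.$$
The number of its neighbours in $R$ is at most
$$N(\{u,v\})-N(\{u,v,uv\})\le(p^2+\varepsilon)d-3\varepsilon d=D.$$

Consider a set $S\subseteq R$ of size $s\ge1$. If $s\le D$, then at least $s(D-s+1)\ge D$ edges of $\Gamma$ leave $S$. If $s>D$, then again at least $D$ edges leave $S$, because each member of $S$ has a neighbour outside $R$. By Lemma 3, $\Gamma$ has a matching covering $R$.

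For each matched pair of dominoes, take the two open edges $u^m,v^m$ that join them. Each unmatched domino of $\Gamma$ is outside $R$, so it is an open edge, and we take it. Together with the perfect matchings of the patches, these edges form a perfect matching of $G'$. This proves Theorem 2, and hence Theorem 1. ∎

## Appendix: the deterministic theorem

Diskin and Geisler also prove [4, Theorem 1] that $G$ has a matching missing at most one vertex whenever $t>2\ln M$, and that this can fail when $t<\frac13\ln M$. This was not used above. For completeness we derive it from Section 2, following their argument.

Let $t>2\ln M$. If some factor is a single edge, its copies form a perfect matching. Otherwise every factor has at least three vertices, so $M\ge3$ and $t\ge3$.

For products of such factors, $\lambda(G)\ge\min\{d,3^{t-1}\}$ by induction on $t$. The case $t=1$ is trivial. For the inductive step, apply Lemma 4 with $Y=H_t$ and use $(d-d_t)|H_t|\ge(d-d_t)(d_t+1)\ge d$.

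Moreover, $d\le t(M-1)\le3^{t-1}$. Indeed, $M\le4$ when $t=3$, $M\le7$ when $t=4$, and $te^{t/2}\le3^{t-1}$ when $t\ge5$. So $G$ is $d$-edge-connected. Apply Lemma 3 with $D=d$ and $R=V(G)$, omitting one vertex from $R$ if $n$ is odd.

Now let $t<\frac13\ln M$ and put $r=3^{t-1}+2$. From $K_{r+2}$ delete the edges of a two-edge path and of a perfect matching on the other $r-1$ vertices. Take $r$ copies of this graph, and join a new vertex $x$ to the middle vertex of the deleted path in each copy. The result $H_1$ is connected and $r$-regular, and its order is $(r+1)^2\le16\cdot9^{t-1}<e^{3t}<M$.

Let the other $t-1$ factors be triangles. The product has even order, and deleting the $3^{t-1}$ copies of $x$ leaves $r>3^{t-1}$ odd components. So it has no perfect matching. ∎
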